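# Muonium in a quantum host lattice: error bounds for the double adiabatic approximation, with application to silicon and germanium

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive two-sided bounds on the exact free energy of a muon or proton in an anharmonic crystal whose nuclei, of mass $M$, are treated quantum mechanically. The bounds hold at every temperature, need no gap in the impurity spectrum, and confine the error of the double adiabatic approximation to an explicit interval of width $O(1/M)$. For a general potential, motion-averaged hyperfine parameters are shown to be in error by at most $O(M^{-1}\ln M)$. If the impurity well is carried rigidly by host atoms, a change of masses reduces both errors to $O(M^{-2})$. Treating the wells of Porter, Towler and Needs in this way, we find that the bond-centred muon in silicon adds between 624.9 and 627.4 meV to the ground-state energy of the quantum host. Up to 300 K, its motion favours the tetrahedral site by at least 339 meV in silicon and 331 meV in germanium.

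## I. INTRODUCTION

Isolated hydrogen in semiconductors is hard to observe, and much of what is known about it comes from muon spin resonance [1]. In silicon and germanium neutral muonium is found at the tetrahedral (T) and bond-centred (BC) sites. Since the muon is nine times lighter than the proton, its zero-point energy is comparable to the energy difference between these sites.

Porter, Towler and Needs (PTN) [2] calculated zero-point energies and hyperfine parameters in a double adiabatic approximation, in which the electrons follow the impurity and the impurity follows the host. They found the T site to be the more stable for the muon, contrary to the accepted reading of the experiments. Their host nuclei were static, and the second decoupling was justified only by the mass ratio.

Later work has used path integrals [3] and self-consistent harmonic theory [4]. Gomilšek *et al.* [5] found substantial muon–lattice entanglement in solid nitrogen and proposed numerical tests for the failure of single-particle treatments. Pritchard and Rondinelli [6] showed that the adiabatic separation misrepresents hydrogen tunnelling in niobium, and remarked that its validity has not been rigorously established. These assessments are numerical and specific to a material.

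At zero temperature the Born–Oppenheimer energy is a lower bound [7], and adding the Born–Huang diagonal correction gives an upper bound [8]. The correction diverges as the gap closes, which matters for a muon free to move between T sites. At finite temperature, Cao and Berne [9] placed the slow particles on a free-energy surface, and Mazzola *et al.* [10] gave a one-sided variational bound with classical nuclei. Huang *et al.* [11] obtained $O(1/M)$ estimates for nuclear observables, with finite matrix potentials and unspecified constants.

In this work we bound the error of the second decoupling from both sides, with explicit constants, at any temperature. We treat hyperfine parameters as well as energies, and then apply the bounds to the PTN potentials. The electronic Born–Oppenheimer surface is taken as given throughout, and no new electronic structure calculations are reported.

## II. METHOD

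### A. The double adiabatic approximation with a quantum host

Let $\mathbf r$ be the position of the impurity, of mass $m$, and let $R=(R_i)$ be the Cartesian coordinates of the distinguishable host nuclei. In atomic units,

$$H=K+h(R),\qquad K=-\sum_i\frac{\partial_i^2}{2M_i},\qquad h(R)=-\frac{\nabla_{\mathbf r}^2}{2m}+V(\mathbf r,R).\tag{1}$$

A site is specified by confining $\mathbf r$ and $R$ to bounded regions, with Dirichlet or periodic boundary conditions. The impurity region may be the whole supercell. We assume only that $V$ is real and continuously differentiable on the closure of these regions.

Write $\mathcal F[X]=-\beta^{-1}\ln\mathrm{Tr}\,e^{-\beta X}$, where $\beta$ is the inverse temperature. In a frozen host the impurity has free energy $f(R)=\mathcal F[h(R)]$ and thermal state $\gamma(R)=e^{-\beta(h-f)}$. The exact and adiabatic free energies are

$$F=\mathcal F[H],\qquad F_a=\mathcal F[K+f].$$

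An adiabatic average $\langle\cdot\rangle_a$ is taken first over $\gamma(R)$ and then over the thermal state of $K+f$. The PTN scheme is the zero-temperature limit of $F_a$ with $K$ omitted.

### B. Bounds on the free energy

Let $W(R)$ be any real operator with $WW^{\mathsf T}=\gamma$ that is continuously differentiable in the Hilbert–Schmidt norm $\|\cdot\|$. Such an operator is an amplitude in the sense of Uhlmann [12]. Define

$$G(R)=\sum_i\frac{\|\partial_iW\|^2}{2M_i},\qquad \delta=\langle G\rangle_a .$$

Our first result is

$$\boxed{F_a\le F\le\mathcal F[K+f+G]\le F_a+\delta .}\tag{2}$$

The choice $W=\sqrt\gamma$ gives

$$G\le\frac{\beta}{8}\sum_i\frac{\chi_i}{M_i}\le\frac{\beta^2}{8}\sum_i\frac{\mathrm{Var}_\gamma(\partial_iV)}{M_i},\tag{3}$$

where $\chi_i$ is the static susceptibility of the force $\partial_iV$ in the state $\gamma$. No gap appears. Forces between host atoms cancel in the variance, so the bound is uniform in supercell size whenever the forces due to the impurity are uniformly square-summable. At zero temperature, taking $W$ to be the impurity ground state recovers Refs. [7,8].

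**Lower bound.** This step is the standard argument of Golden and Symanzik [13]. The Feynman–Kac formula expresses $\mathrm{Tr}\,e^{-\beta H}$ as a Wiener integral over host loops $R(\tau)$. The weight $z[R]$ of each loop is itself a Wiener integral of $\exp[-\int_0^\beta V\,d\tau]$ over impurity loops. If the host path takes the values $R_1,\dots,R_N$ on $N$ equal intervals, Hölder's inequality for traces gives

$$z=\mathrm{Tr}\prod_{j}e^{-\beta h(R_j)/N}\le\prod_j\left(\mathrm{Tr}\,e^{-\beta h(R_j)}\right)^{1/N}.$$

Continuity of $V$ and Fatou's lemma extend this to continuous loops:

$$0\le z[R]\le\exp\Big[-\int_0^\beta f(R(\tau))\,d\tau\Big].\tag{4}$$

Integration over the loops gives $F\ge F_a$.

**Upper bound.** Let $\Lambda=\sum_j\ell_j|\psi_j\rangle\langle\psi_j|$ be the thermal state of $K+f+G$, with real $\psi_j$. Introduce an auxiliary label $j$ and an auxiliary coordinate $\mathbf r'$, and form the normalized vector

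$$\Psi(\mathbf r,R;\mathbf r',j)=\sqrt{\ell_j}\,\psi_j(R)\,W(\mathbf r,\mathbf r';R).$$

Our trial state $\rho$ is obtained by tracing out $\mathbf r'$ and $j$.

Because $W$ is real and $\|W\|=1$, it is orthogonal to $\partial_iW$. Hence $\|\partial_i(\psi_jW)\|^2=(\partial_i\psi_j)^2+\psi_j^2\|\partial_iW\|^2$, and

$$\mathrm{Tr}\,\rho H=\mathrm{Tr}\,\Lambda\,\big[K+G+\mathrm{Tr}(\gamma h)\big].\tag{5}$$

Since $\Psi$ is pure, the entropy $S(\rho)$ equals that of the auxiliary state

$$\omega=\int dR\;n(R)\;\xi_R\otimes W^{\mathsf T}W .$$

Here $n=\sum_j\ell_j\psi_j^2$, and $\xi_R$ projects onto the unit vector with components $\sqrt{\ell_j/n}\,\psi_j(R)$. The operator $W^{\mathsf T}W$ has the same entropy as $\gamma$. Orthonormality of the $\psi_j$ gives $\int n\,\xi_R\,dR=\mathrm{diag}(\ell_j)$.

Relative entropy, $D$, cannot increase under a partial trace [14]. Tracing out $\mathbf r'$ therefore gives

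$$\begin{aligned}
S(\omega)&=\int n\,\big[S(\gamma)+D(\xi_R\otimes W^{\mathsf T}W\,\|\,\omega)\big]\,dR\\
&\ge\int n\,\big[S(\gamma)+D(\xi_R\,\|\,\mathrm{diag}\,\ell_j)\big]\,dR
=\int n\,S(\gamma)\,dR+S(\Lambda).
\end{aligned}\tag{6}$$

We insert Eqs. (5) and (6) in the Gibbs principle $F\le\mathrm{Tr}\,\rho H-S(\rho)/\beta$. As $\mathrm{Tr}(\gamma h)-S(\gamma)/\beta=f$, the result is $F\le\mathcal F[K+f+G]$. The last inequality in Eq. (2) is the Gibbs–Bogoliubov inequality.

**Derivation of Eq. (3).** Let $E_a$ and $p_a$ be the eigenvalues of $h$ and $\gamma$, and put $B=\partial_iV-\mathrm{Tr}(\gamma\,\partial_iV)$. Differentiating $\sqrt\gamma=e^{-\beta(h-f)/2}$ gives the Wigner–Yanase metric [15],

$$\|\partial_i\sqrt\gamma\|^2=\sum_{ab}|B_{ab}|^2\,\frac{p_b-p_a}{E_a-E_b}\;\frac{\tanh[\beta(E_a-E_b)/4]}{E_a-E_b},$$

with limits understood for equal energies. The last fraction is at most $\beta/4$, and the sum without it is $\chi_i$. Finally, $(p_b-p_a)/(E_a-E_b)\le\beta(p_a+p_b)/2$, so $\chi_i\le\beta\,\mathrm{Var}_\gamma(\partial_iV)$.

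Equations (2) and (4) also control the relaxation of the lattice. The exact weight of every host loop is at most its adiabatic weight, and the total weights are in a ratio of at least $e^{-\beta\delta}$. The probability of any set of host configurations is therefore in error by at most $1-e^{-\beta\delta}\le\beta\delta$.

### C. Hyperfine parameters and motion averaging

Let $A(\mathbf r,R)$ be a continuously differentiable component of a hyperfine or superhyperfine tensor, shifted so that $|A|\le w/2$. For any reference potential $U(R)$, define

$$\Phi^2=\sup\sum_i\frac{[\partial_i(V-U)]^2}{M_i},\qquad
\Gamma^2=\sup\sum_i\frac{(\partial_iA)^2}{M_i},\qquad
\epsilon=\frac\beta8\Big(\beta^2\Phi^2+\frac{\pi^2\Gamma^2}{w^2}\Big).$$

Thus $\epsilon=O(1/M)$. For $0<\epsilon\le1$ the exact thermal average satisfies

$$\boxed{|\langle A\rangle-\langle A\rangle_a|\le\frac{2e}{\pi}\,w\,\epsilon\,e^{\epsilon}\ln\frac4\epsilon .}\tag{7}$$

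Using only the concavity of the free energy, Eq. (2) would give $O(M^{-1/2})$. The improvement comes from analyticity.

Replace $V$ by $V+\lambda A$, and let $Z(\lambda)$ and $Z_a(\lambda)$ be the exact and adiabatic partition functions. Take $\lambda=x+iy$ with $|y|\le Y=\pi/(2\beta w)$. Every path factor $\exp[-\lambda\int A\,d\tau]$ then has a phase of at most $\pi/4$ in magnitude.

It follows that the frozen-host partition function lies in the sector $|\arg|\le\pi/4$, and that its modulus is at least $1/\sqrt2$ times its value at $x$. The adiabatic weight of a host loop is the geometric mean of this function along the loop, so it has the same two properties. Integrating over loops gives $|Z_a(\lambda)|\ge Z_a(x)/2$.

We also have $|Z(\lambda)|\le Z(x)\le Z_a(x)$. The ratio $g=Z/Z_a$ is therefore analytic in the strip, with $|g|\le2$.

On the real axis, Eqs. (2) and (3) and the Cauchy–Schwarz inequality give

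$$0\le1-g(x)\le\frac{\beta^3}{8}\big(\Phi+|x|\Gamma\big)^2\le\epsilon\Big(1+\frac{x^2}{4Y^2}\Big).$$

Consider $k(\lambda)=(g-1)/(1+\lambda^2/4Y^2)$. Its modulus is at most $\epsilon$ on the real axis. It is at most 4 throughout the strip, where the denominator has modulus at least $3/4$. Hadamard's three-lines theorem then gives $|k|\le\epsilon(4/\epsilon)^{|y|/Y}$.

Cauchy's estimate on the circle of radius $Y/\ln(4/\epsilon)$ yields $|k'(0)|\le e\,\epsilon\ln(4/\epsilon)/Y$. Equation (7) follows because $k'(0)=-\beta g(0)\,[\langle A\rangle-\langle A\rangle_a]$ and $g(0)\ge e^{-\epsilon}$.

The constant in Eq. (7) deteriorates at low temperature. The next subsection gives much tighter estimates for a restricted class of potentials.

### D. Wells carried by the host atoms

Suppose that

$$V(\mathbf r,R)=U(R)+v(\mathbf u),\qquad\mathbf u=\mathbf r-CR,\tag{8}$$

where $C$ is a constant matrix. The coordinates are now unrestricted, and $U$ and $v$ are any continuous confining potentials with finite partition functions. Completing the square shows that this class contains every stable harmonic model, however entangled its ground state. It also contains every anharmonic single-particle model.

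With $\mathsf M$ the host mass matrix, define

$$m_r^{-1}=m^{-1}+C\mathsf M^{-1}C^{\mathsf T},\qquad
\tilde{\mathsf M}=\mathsf M+mC^{\mathsf T}C,\qquad
L=m\tilde{\mathsf M}^{-1}C^{\mathsf T}.$$

Let $F_U(\mathsf M)$ be the free energy of the host in $U$, and $f_v(m)$ that of one particle in $v$. Their sum is $F_a$. With no further assumption on $U$,

$$\boxed{f_v(m)\le F-F_U(\mathsf M)\le f_v(m_r).}\tag{9}$$

The lower bound is Eq. (4). For the upper bound we use coordinates $(\mathbf u,R)$, with momenta $(\mathbf p,P)$. The Hamiltonian is then the sum of the host Hamiltonian, the one-particle Hamiltonian $h_r$ with mass $m_r$, and the cross term $-P\cdot\mathsf M^{-1}C^{\mathsf T}\mathbf p$. The cross term has zero mean in the product of the two thermal states, and the Gibbs principle gives Eq. (9).

Now suppose that $U$ is twice differentiable, with curvature at most $\kappa$ along the directions $L\mathbf u$. Put $q(\mathbf u)=\tfrac12\kappa|L\mathbf u|^2$ and $\eta=\langle q\rangle_0$, where $\langle\cdot\rangle_0$ is the thermal average for $h_r$. Then

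$$\boxed{0\le F-F_U(\tilde{\mathsf M})-f_v(m_r)\le\eta .}\tag{10}$$

For a hyperfine parameter $A(\mathbf u)$ with standard deviation $\sigma_A$ in the same state,

$$\boxed{|\langle A\rangle-\langle A\rangle_0|\le\sigma_A\,\beta\,\langle q^2\rangle_0^{1/2}\,e^{\beta\eta}.}\tag{11}$$

Since $L=O(m/M)$, both errors are $O(M^{-2})$. Mass corrections of this kind are familiar from perturbative molecular theory [16]. What we add is a non-perturbative bound on the remainder.

To derive these results we use the Jacobi coordinates $\mathbf u$ and $X=R+L\mathbf u$. The kinetic energy separates exactly, with masses $m_r$ and $\tilde{\mathsf M}$, and the potential becomes $v(\mathbf u)+U(X-L\mathbf u)$. Integrating out the host multiplies the weight of each loop $\mathbf u(\tau)$ by

$$I[\mathbf u]=\Big\langle\exp\Big(-\int_0^\beta\big[U(X-L\mathbf u)-U(X)\big]\,d\tau\Big)\Big\rangle_{\rm host},$$

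where the average is over equilibrium loops of the host with masses $\tilde{\mathsf M}$.

We now apply Eq. (4) with the roles reversed, freezing the impurity. A fixed $\mathbf u$ only translates the host coordinates and leaves the host free energy unchanged, so $I\le1$.

In the other direction, $U(X-L\mathbf u)-U(X)\le-L\mathbf u\cdot\nabla U+q$, and the mean force vanishes in equilibrium. Jensen's inequality therefore gives

$$\exp\Big(-\int_0^\beta q\,d\tau\Big)\le I[\mathbf u]\le1.\tag{12}$$

A second use of Jensen's inequality gives $e^{-\beta\eta}\le\langle I\rangle_0\le1$, which is Eq. (10). Furthermore,

$$\langle A\rangle-\langle A\rangle_0=-\,\mathrm{Cov}_0(A,1-I)/\langle I\rangle_0,\qquad 0\le1-I\le\int_0^\beta q\,d\tau .$$

The Cauchy–Schwarz and Minkowski inequalities then give Eq. (11).

At zero temperature Eq. (11) must be replaced. The same translation argument shows that $H-h_r$ is bounded below by the ground-state energy of the host with masses $\tilde{\mathsf M}$. By Eq. (10), the excited states of $h_r$ then carry a weight of at most $\eta/\Delta$, where $\Delta$ is the gap of $h_r$. Separating off the ground-state component gives

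$$|\langle A\rangle-\langle A\rangle_0|\le2\sigma_A\sqrt{\eta/\Delta}+w\,\eta/\Delta .\tag{13}$$

If the well follows the centroid of $n$ atoms of mass $M$, the definitions reduce to

$$\frac1{m_r}=\frac1m+\frac1{nM},\qquad q\le\frac{\kappa m^2}{2nM^2}\,|\mathbf u|^2 .\tag{14}$$

This case shows that the coefficient of $G$ in Eq. (2) cannot be lowered. Take $U$ harmonic and the temperature zero, and let $M\to\infty$. Then $F_U(\tilde{\mathsf M})-F_U(\mathsf M)=O(M^{-3/2})$, so Eq. (10) gives

$$F-F_a=\frac{\langle p^2\rangle}{2nM}+O(M^{-3/2}).$$

The leading term is exactly $G$ for the ground-state amplitude.

## III. RESULTS

We take $v$ to be the polynomial fits of PTN, carried by the two neighbours of the BC site or the four neighbours of the T site. The form (8) is a modelling assumption, because those fits do not specify how the wells deform when the host moves. The masses are 206.768 (muon), 1836.15 (proton), 51196 (Si) and 132396 (Ge). All numbers below follow from the closed formulas given.

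### A. Zero-point energies

The BC well is $v=b_zz^2+c_zz^4+b_\rho\rho^2+c_\rho\rho^4$, with the coefficients in Table I. It separates into quartic oscillators of dimension $d=1$ and $d=2$.

For each oscillator, put $\omega^2=2b/m$. The optimal Gaussian has variance $\sigma^2=1/(2m\omega')$ per coordinate and energy $\mathcal E$, where

$$\omega'^2=\omega^2+\frac{2(d+2)c}{m^2\omega'},\qquad \mathcal E=\frac{d\,\omega'}{2}-d(d+2)\,c\,\sigma^4 .$$

Its energy variance is $8d(d+2)c^2\sigma^8$. Since $c>0$, the second rotationally symmetric level lies above its harmonic value $(2+d/2)\omega$. Temple's inequality [17] therefore encloses the ground-state energy $E$:

$$\mathcal E-\frac{8d(d+2)c^2\sigma^8}{(2+d/2)\omega-\mathcal E}\le E\le\mathcal E.\tag{15}$$

Replacing $m$ by $m_r$ raises the energy of the same Gaussian by $(m/2M)\,d\omega'/4$. Equation (9) then gives the intervals in Table II. They include the quantum motion of every host atom, for any host potential $U$.

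The host term $F_U(\mathsf M)$ is the same for both impurities. The exact muon–proton difference in ground-state energy at the BC site therefore lies in $[421.4,\,426.0]$ meV for silicon and $[380.5,\,383.9]$ meV for germanium.

The upper bounds in Table II hold at every temperature. For the lower bounds, we bound each excited level from below by its harmonic value. Up to 300 K this lowers the muon entries by less than 0.1 meV.

At the T site only an upper bound is needed. An isotropic Gaussian gives

$$f_v(m_r)\le\frac{3}{8m_r\sigma^2}+t_1\sigma^2+t_2\sigma^4+t_3\sigma^6,\tag{16}$$

where, in the notation of PTN, $t_1=3a_2$, $t_2=9a_4+3b_4$ and $t_3=45a_6+18b_6+c_6$. PTN constrained their fit to keep rising where the computed potential turns over. Lowering $v$ there can only lower the free energy, so this constraint does not endanger the bound.

**Table I.** Coefficients from Ref. [2], in atomic units.

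| | Si | Ge |
|---|---|---|
| $b_z$ | 0.0807689 | 0.0548517 |
| $c_z$ | 0.0654643 | 0.0506238 |
| $b_\rho$ | 0.00588753 | 0.00610711 |
| $c_\rho$ | 0.000337036 | 0.000224779 |
| $t_1$ | 0.01321476 | 0.00453807 |
| $t_2$ | −0.01498478 | 0.00257892 |
| $t_3$ | 0.06704366 | 0.03340174 |

**Table II.** Bounds on $F-F_U(\mathsf M)$ at zero temperature. Energies are in meV and are rounded outwards.

| | Si, muon | Si, proton | Ge, muon | Ge, proton |
|---|---|---|---|---|
| $\omega'_z$ (mHa) | 32.604 | 9.9824 | 28.005 | 8.3951 |
| $\omega'_\rho$ (mHa) | 8.0488 | 2.5926 | 8.0198 | 2.6184 |
| BC, reduced-mass increment | 0.7 | 1.9 | 0.3 | 0.7 |
| **BC, lower bound** | 624.9 | 201.4 | 561.8 | 180.4 |
| **BC, upper bound** | 627.4 | 203.5 | 564.3 | 181.3 |
| T, $\sigma^2$ (bohr²) | 0.29 | 0.13 | 0.33 | 0.16 |
| **T, upper bound** | 284.9 | 87.1 | 230.7 | 60.2 |

### B. Hyperfine parameters

For this subsection we assume $\kappa\le0.5$ Ha/bohr², or 49 eV/Å². For comparison, the highest phonon frequencies of silicon and germanium correspond to about 28 and 25 eV/Å².

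The quartic terms of the BC well are convex. By the Brascamp–Lieb theorem [18], multiplying a Gaussian measure by a log-concave factor cannot increase the centred even moments of a coordinate. We apply this to the discretized path integral and use the harmonic variances $\coth(\beta\omega/2)/(2m_r\omega)$, with $\omega$ evaluated for the mass $m_r$. For the muon in either host, up to 300 K, this gives

$$\langle|\mathbf u|^2\rangle_0<0.74\ \text{bohr}^2,\qquad\langle|\mathbf u|^4\rangle_0^{1/2}<\sqrt3\times0.74\ \text{bohr}^2 .$$

Equation (14) then gives $\eta<42\ \mu$eV in silicon and $\eta<7\ \mu$eV in germanium.

By Eq. (11), a one-particle motion average with the reduced mass is accurate in silicon to 0.3% of $\sigma_A$ at 300 K and 1.1% at 77 K. The figures for germanium are 0.05% and 0.17%. At zero temperature the harmonic lower bound on the first excited level gives $\Delta>0.16$ eV. Equation (13) then limits the error in either host to $0.033\,\sigma_A+0.0003\,w$.

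These bounds concern parameters that depend on the position of the muon relative to its neighbours. For such parameters and carried wells, entanglement of the laboratory coordinates does not invalidate a single-particle calculation.

### C. Energies of a muon/proton at the T and BC sites

Let $D_{\rm host}=F_U^{\rm BC}-F_U^{\rm T}$. This contains the static energy difference and the difference in host vibrational free energy, and is independent of the impurity mass. For the muon, at all temperatures up to 300 K, the free energies per site satisfy

$$F^{\rm BC}-F^{\rm T}\ge D_{\rm host}+\begin{cases}339\ \text{meV}&\text{(Si)},\\ 331\ \text{meV}&\text{(Ge)}.\end{cases}\tag{17}$$

For the proton at zero temperature the corresponding figures are 114 and 120 meV.

The BC site can thus be preferred by the muon in silicon only if the host term favours it by at least 0.339 eV. PTN found a static difference of 0.07 eV in favour of the T site, and the largest value they quote in favour of the BC site is 0.19 eV [19].

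A related statement needs no carried-well assumption. The adiabatic error has a definite sign, so Eq. (2) gives

$$F^{\rm BC}-F^{\rm T}\ge F_a^{\rm BC}-F_a^{\rm T}-\delta^{\rm T}.\tag{18}$$

Non-adiabatic effects at the BC site, however strong, can only add to the preference for the T site.

In silicon at 300 K, Eq. (3) limits $\delta^{\rm T}$ to 0.72 meV for each eV/Å² of $\langle\sum_i\chi_i\rangle_a$, even for a delocalized muon. Erasing an adiabatic margin of 0.42 eV, the PTN estimate, would need a force susceptibility above 580 eV/Å². The harmonic part of their T well, carried by four atoms, gives 0.64 eV/Å².

## IV. CONCLUSIONS

We have bounded the error made by decoupling a light impurity from a quantum host. For any continuously differentiable potential, the exact free energy lies between the adiabatic value and that value plus a thermal diagonal correction, whose coefficient is optimal. Hyperfine averages are accurate to $O(M^{-1}\ln M)$. Neither result needs a gap, and both are uniform in crystal size when the impurity forces and hyperfine gradients are square-summable. For carried wells, using a reduced impurity mass and loaded host masses lowers both errors to $O(M^{-2})$.

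With the PTN wells carried by their neighbours, the decoupling changes the BC muon energy by less than 1 meV. The contribution of the muon's motion to the preference for the T site survives with a fully quantum host, up to room temperature.

We have not resolved the disagreement with experiment, but the bounds show that for these wells the second adiabatic approximation is not its cause. The remaining candidates are the electronic energy surface and its fits, deformation of the wells, the host vibrational part of $D_{\rm host}$, and the electron–muon decoupling. The bounds apply to equilibrium quantities and do not control tunnel splittings smaller than their width, such as those of Ref. [6].
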